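# A short proof of Limani's theorem on Fourier coefficients of normalized Cauchy transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limani proved that there are measures on the circle whose nontrivial normalized Cauchy transforms all fail a prescribed Orlicz summability condition stronger than $\ell^2$. We give a short, self-contained proof. The singular and the absolutely continuous examples both come from one inner function, the limit of the polynomials $p_{n+1}=p_n\big(1+\varepsilon_n z^{2\cdot 4^n}(1-|p_n|^2)\big)$.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on the unit circle $\mathbb T$, and let $\langle f,g\rangle=\int f\bar g\,dm$. Throughout, $\Phi:[0,\infty)\to[0,\infty)$ is nondecreasing, with
$$\Phi(0)=0,\qquad \lim_{t\to0+}\Phi(t)/t^2=\infty .$$
This includes all the Young functions in Limani's theorem. Let $\ell^\Phi_a$ be the set of holomorphic functions $f$ in the unit disc $\mathbb D$ with $\sum_n\Phi(|\hat f(n)|)<\infty$. Then $\ell^\Phi_a\subset H^2$.

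The Cauchy transform of a finite complex measure $\nu$ on $\mathbb T$ is $\mathcal K\nu(z)=\int(1-\bar\zeta z)^{-1}d\nu(\zeta)$. For a nonzero finite positive measure $\mu$, put
$$H_\mu(z)=\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),\qquad b_\mu=\frac{H_\mu-1}{H_\mu+1}.$$
There are two usual normalizations of the Cauchy transform of $g\in L^1(\mu)$:
$$V_\mu g=(1-b_\mu)\,\mathcal K(g\mu),\qquad \mathcal K_\mu g=\frac{\mathcal K(g\mu)}{\mathcal K\mu}.$$
They coincide when $\mu$ is a probability measure. The operator $V_\mu$ maps $L^2(\mu)$ onto the de Branges–Rovnyak space $\mathcal H(b_\mu)$ [13, Chapter III].

**Theorem.** *In each of the classes*

1. *measures singular with respect to $m$,*
2. *measures absolutely continuous with respect to $m$,*

*there are a nonzero finite positive measure $\mu_0$ and a probability measure $\mu_1$ such that*
$$V_{\mu_0}L^1(\mu_0)\cap\ell^\Phi_a=\{0\},\qquad \mathcal K_{\mu_1}L^1(\mu_1)\cap\ell^\Phi_a=\{\text{constants}\}.$$
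*The function $b_{\mu_0}$ is singular inner in the first case and outer in the second.*

In particular, there are a singular inner function $\Theta$ and an outer function $b$ such that neither $H^2\ominus\Theta H^2$ nor $\mathcal H(b)$ contains a nonzero element of $\ell^\Phi_a$.

These are Theorem 2.1 and Corollary 2.2 of Limani [9], with one necessary correction. Theorem 2.1 is printed as $\mathcal K_\mu L^1(\mu)\cap\ell^\Phi_a=\{0\}$, which cannot hold literally because $\mathcal K_\mu1=1$. One must either use $V_\mu$, as the identification with $\mathcal H(b)$ in [9] requires, or allow constants. We prove both versions.

### Previous proofs

The singular case in [9] rests on the Anderson–Fernández–Shields construction [2] of singular measures with simultaneous control of their moduli of continuity and smoothness. It then uses a cyclicity criterion in weighted Bloch spaces, an embedding of those spaces into Orlicz spaces, and duality. The second case uses a separate simultaneous approximation theorem in Bloch spaces, a duality lemma of Khrushchev, and the structure theory of $\mathcal H(b)$.

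For $\Phi(t)=t^q$ with $1<q<2$, the model space statement also follows by duality from a theorem of Dayan and Seco [3]. They need only the modulus of smoothness, and they use martingale concentration and multipliers of Besov spaces.

The second case is related to the uniqueness sets of Newman [11] and Katznelson [8], and to the probabilistic approximation theorems of Kahane–Katznelson [6] and Kahane–Nestoridis [7]. Limani and Persson [10] recently showed that two-sided uniqueness does not imply the one-sided uniqueness relevant here.

### What is new

The contribution is the proof. One polynomial recursion replaces both constructions. Its Fourier coefficients are small because its steps are small and occupy disjoint ranges of frequencies. The proof uses no smooth singular measures, Bloch or Besov spaces, probability, or Orlicz duality.

The argument works directly on $L^1(\mu)$. The measures in the second case are multiples of Lebesgue measure restricted to a set, so their absolute continuity is evident. By comparison, [9] produces an outer function $b$ and does not examine the singular part of its measure.

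Several ideas are borrowed. Building an inner function from orthogonal corrections is Aleksandrov's method [1] (see also [12]), used here in the form of a Riesz product. Test functions with controlled $L^2$ norm and very small coefficients go back to [8, 11]. Dividing by zero-free approximants is standard in cyclicity problems [2]. The strategy of simultaneous approximation is that of [9], following Khrushchev. Lemma 4 is a form of the classical pseudocontinuation argument [4].

Apart from basic Hardy space theory and the theorems of Runge, Hurwitz and Herglotz, we use three textbook facts [5, Chapters 1–3].

- **(F1)** The Poisson integral of a finite measure $\nu$ has boundary values $\nu'$ a.e., where $\nu'$ is the density of the absolutely continuous part of $\nu$.
- **(F2)** The Cauchy transform of a finite measure belongs to $H^{1/2}$.
- **(F3)** A function in $H^{1/2}$ with integrable boundary values belongs to $H^1$.

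## 2. The inner function

Let $\frac12\ge\varepsilon_0\ge\varepsilon_1\ge\dots>0$ satisfy $\sum\varepsilon_n^2=\infty$. Define functions on $\mathbb T$ by
$$p_0=\frac z2,\qquad p_{n+1}=p_n(1+\varepsilon_nu_n),\qquad u_n=z^{2\cdot4^n}(1-|p_n|^2).$$
The *spectrum* of a function is the support of its Fourier coefficients. We claim that

> $p_n$ is a polynomial with spectrum in $[1,4^n]$, $\ \|p_n\|_\infty<1$, and $p_n/z$ has no zeros in $\overline{\mathbb D}$.

This is true for $n=0$. If it holds for $n$, then $u_n$ has spectrum in $[4^n,3\cdot4^n]$. Hence
$$p_{n+1}-p_n\ \text{ has spectrum in }(4^n,4^{n+1}].\tag{1}$$
On $\mathbb T$ we have
$$|p_{n+1}-p_n|=\varepsilon_n|p_n|(1-|p_n|^2)<1-|p_n|,\tag{2}$$
so $\|p_{n+1}\|_\infty<1$. Finally, the polynomial $u_n$ is bounded by $1$ on $\mathbb T$, hence on $\overline{\mathbb D}$, so $1+\varepsilon_nu_n$ has no zeros there. This proves the claim.

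**Lemma 1.** *The polynomials $p_n$ converge in $H^2$ to a function $I=z\Theta$, where $\Theta$ is a singular inner function with $\Theta(0)=\frac12$. If $Q$ is a polynomial of degree at most $d$, where $d\ge1$, then for every $k$ all Fourier coefficients of $Q(I)-Q(p_k)$ have modulus at most $d\|Q'\|_\infty\,\varepsilon_k$.*

*Proof.* By (1), the function $p_0$ and the increments $p_{n+1}-p_n$ are pairwise orthogonal. Since $\|p_n\|_2\le1$, the $p_n$ converge in $H^2$ to some $I$, with $|I|\le1$, $I(0)=0$ and $I'(0)=\frac12$. By (2),
$$\sum_n\varepsilon_n^2\int|p_n|^2(1-|p_n|^2)^2\,dm=\sum_n\|p_{n+1}-p_n\|_2^2\le1 .$$
The integrals converge to $\int|I|^2(1-|I|^2)^2dm$, which must vanish because $\sum\varepsilon_n^2=\infty$. A nonzero function in $H^2$ is nonzero a.e. on $\mathbb T$, so $|I|=1$ a.e. By Hurwitz's theorem, $\Theta=\lim p_n/z$ has no zeros in $\mathbb D$. Thus $\Theta$ is singular inner.

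Since $Q$ is Lipschitz on $\overline{\mathbb D}$, we have in $H^2$
$$Q(I)-Q(p_k)=\sum_{n\ge k}D_n,\qquad D_n=Q(p_{n+1})-Q(p_n),$$
and $\|D_n\|_\infty\le\|Q'\|_\infty\varepsilon_k$ for $n\ge k$, by (2). The polynomial $D_n$ is divisible by $p_{n+1}-p_n$ and has degree at most $d\,4^{n+1}\le4^{n+d}$. Its spectrum therefore lies in $(4^n,4^{n+d}]$. Each integer belongs to at most $d$ of these intervals, which gives the bound. ∎

## 3. Choosing the step sizes

The function $\Phi$ enters only through the quantity
$$\omega(\varepsilon)=\sqrt\varepsilon+\sup_{0<t\le\sqrt\varepsilon}\frac t{\sqrt{\Phi(t)}},$$
which tends to $0$ as $\varepsilon\to0$.

**Lemma 2.** *For each $f\in\ell^\Phi_a$ there is a constant $C_f$ such that*
$$|\langle f,v\rangle|\le C_fM\omega(\varepsilon)$$
*whenever $v\in L^2(m)$ satisfies $\|v\|_2\le M$ and $\sup_n|\hat v(n)|\le M\varepsilon$.*

*Proof.* Split the sum $\sum|\hat f(n)||\hat v(n)|$ in two. By Cauchy–Schwarz, the terms with $|\hat f(n)|\le\sqrt\varepsilon$ contribute at most $M\omega(\varepsilon)\big(\sum\Phi(|\hat f(n)|)\big)^{1/2}$. In the other terms $|\hat v(n)|\le M\sqrt\varepsilon\,|\hat f(n)|$, so they contribute at most $M\sqrt\varepsilon\,\|f\|_2^2$. ∎

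Given the sequence $(\varepsilon_n)$, and hence $I=z\Theta$, put
$$E=\{\zeta\in\mathbb T:\operatorname{Re}I(\zeta)\ge0\}.$$

**Proposition 3.** *The sequence $(\varepsilon_n)$ can be chosen so that there are functions $h_j\in H^\infty$ with*

- **(a)** *$|h_j|\le1/j$ a.e. on $E$;*
- **(b)** *$\langle f,z^r\Theta h_j\rangle\to\hat f(r)$ as $j\to\infty$, for every $f\in\ell^\Phi_a$ and every integer $r\ge0$.*

*Proof.* We choose integers $1=N_0<N_1<N_2<\cdots$ inductively. The sequence $(\varepsilon_n)$ will consist of consecutive blocks, where block $j\ge1$ has $N_j^2$ terms equal to $1/N_j$. Any such sequence meets the requirements of Section 2.

Suppose the first $j-1$ blocks are fixed, and let $k$ be their total length. Then $p_k$ is known. The function $a=z/p_k$ is holomorphic near $\overline{\mathbb D}$, so $A=\sum|\hat a(n)|$ is finite.

The disc $\{|w|\le\|p_k\|_\infty\}$ and the semicircle $\{w\in\mathbb T:\operatorname{Re}w\ge0\}$ are disjoint compact sets whose union has connected complement. By Runge's theorem there is a polynomial $R$ with
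$$|R-1|\le\frac1j\ \text{ on the disc},\qquad |R|\le\frac1{jA}\ \text{ on the semicircle}.$$
Put $Q(w)=wR(w)$, take an integer $d\ge\max(2,\deg Q)$, and set $M=Ad\|Q'\|_\infty$. All these objects depend only on the blocks already fixed. Now choose $N_j>N_{j-1}$ so large that
$$M\,\omega(1/N_j)\le1/j .$$
This completes the inductive definition of $(\varepsilon_n)$, and so of $I$.

With the objects of stage $j$, define $h_j=aR(I)$. Since $|a|\le A$, property (a) holds. For (b), use $ap_k=z$ to write
$$Ih_j-z=v+z\big(R(p_k)-1\big),\qquad v=a\big(Q(I)-Q(p_k)\big).\tag{3}$$
The term $z(R(p_k)-1)$ has modulus at most $1/j$ on $\mathbb T$. Also $\|v\|_2\le2A\|Q'\|_\infty\le M$. Multiplication by $a$ increases the supremum of the Fourier coefficients by a factor of at most $A$, so Lemma 1 gives
$$\sup_n|\hat v(n)|\le M\varepsilon_k=M/N_j .$$
These bounds are unchanged if we multiply (3) by $z^{r-1}$. Lemma 2 therefore yields
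$$|\langle f,z^r\Theta h_j\rangle-\hat f(r)|\le\frac{C_f+\|f\|_2}{j}.\qquad\blacksquare$$

## 4. Proof of the theorem

Fix $I=z\Theta$, $E$ and $(h_j)$ as in Proposition 3.

**Lemma 4.** *Let $s\in\{0,1\}$. Let $\mu$ be a nonzero finite positive measure such that $\mu'=0$ a.e. off $E$ and $z^s\Theta/b_\mu\in H^\infty$. Then every $f\in V_\mu L^1(\mu)\cap\ell^\Phi_a$ satisfies $\hat f(r)=0$ for all $r\ge s$.*

*Proof.* Write $b=b_\mu$ and $f=(1-b)F$, where $F=\mathcal K\nu$ and $\nu=g\mu$ with $g\in L^1(\mu)$. Put
$$F_*=\mathcal K\bar\nu-\bar\nu(\mathbb T),\qquad G=(1-b)F_* .$$
Then $G(0)=0$, and $G\in H^{1/2}$ by (F2). The function $F+\overline{F_*}$ is the Poisson integral of $\nu$, so (F1) gives
$$F+\overline{F_*}=\nu'\quad\text{a.e. on }\mathbb T .$$
Hence $|G|\le|f|+2|\nu'|$ a.e. Since $f\in H^2$, (F3) shows that $G\in H^1$.

Almost everywhere off $E$ we have $\nu'=0$, and also $|b|=1$ because $\operatorname{Re}H_\mu=\mu'=0$. At such points
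$$\bar G=-(1-\bar b)F=\bar b(1-b)F=\bar bf .$$
For $h\in H^\infty$ we have $\int Gh\,dm=G(0)h(0)=0$, and therefore
$$\langle f,bh\rangle=\int_E(\bar bf-\bar G)\,\bar h\,dm .$$
For $r\ge s$, apply this to the bounded function $h=(z^r\Theta/b)\,h_j$ and let $j\to\infty$. The left side tends to $\hat f(r)$ by (b). The right side tends to $0$ by (a). ∎

It remains to find, in each class, measures $\mu_0$ and $\mu_1$ satisfying the hypotheses of Lemma 4 with $s=0$ and $s=1$ respectively, and with $\mu_1(\mathbb T)=1$. This suffices, because then $V_{\mu_1}=\mathcal K_{\mu_1}$, and constants always belong to $\mathcal K_{\mu_1}L^1(\mu_1)\cap\ell^\Phi_a$.

**Singular measures.** For $s=0,1$, the function $(1+z^s\Theta)/(1-z^s\Theta)$ has positive real part and is real at $0$. By Herglotz's theorem it equals $H_{\mu_s}$ for a nonzero positive measure $\mu_s$. Its real part vanishes a.e. on $\mathbb T$, so $\mu_s$ is singular by (F1). We have $b_{\mu_s}=z^s\Theta$ and $\mu_1(\mathbb T)=H_{\mu_1}(0)=1$, as required.

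**Absolutely continuous measures.** Take
$$d\mu_0=\tfrac12\,\mathbf 1_E\,dm,\qquad d\mu_1=2\,\mathbf 1_E\,dm .$$
The function $\arctan w$ maps $\mathbb D$ onto the strip $\{|\operatorname{Re}z|<\pi/4\}$. Its real part is $\pi/4$ on the open right semicircle and $-\pi/4$ on the open left one. Since $I\ne\pm i$ a.e., the real part of $1+\frac4\pi\arctan I$ is a bounded harmonic function with boundary values $2\cdot\mathbf 1_E$. As $I(0)=0$, it follows that
$$H_{\mu_1}=1+\frac4\pi\arctan I .$$
In particular $\mu_1(\mathbb T)=1$, and so $\mu_0\ne0$. For $w\in\mathbb D$,
$$\operatorname{Re}\frac{\arctan w}{w}=\int_0^1\operatorname{Re}\frac1{1+t^2w^2}\,dt\ge\frac12 .$$
Using $1/b_\mu=1+2/(H_\mu-1)$, we obtain
$$\frac{z\Theta}{b_{\mu_1}}=I+\frac\pi2\cdot\frac I{\arctan I}\in H^\infty .$$
Finally, $\operatorname{Re}H_{\mu_0}\le\frac12$ gives $|1/b_{\mu_0}|\le5$. Thus $\Theta/b_{\mu_0}\in H^\infty$, and $b_{\mu_0}$ is outer because it is invertible in $H^\infty$. This proves the theorem. ∎

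**Remark.** The singular case needs only property (b), since there $\bar bf=\bar G$ a.e. on all of $\mathbb T$. For that case one can take $R=1$ and $h_j=z/p_k$. Runge's theorem is then unnecessary, and the coefficient bound in Lemma 1 is immediate from (1) and (2).
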